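\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\B{\mathbb B}\def\S{\mathbb S}
\def\D{\mathbb D}\def\T{\mathbb T}\def\H{\mathbb H}
\def\UU{\mathcal U}\def\PP{\mathcal P}\def\e{\varepsilon}\def\ee{\mathbf e}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hornblower's theorem in higher dimensions]{Hornblower's theorem in higher dimensions: harmonic functions and harmonic gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hornblower, a holomorphic function on the unit disc has asymptotic values at a dense set of boundary points if $\log^+\log^+M(r)$ is integrable. We determine what becomes of this theorem in the unit ball of $\R^n$, $n\geq3$. It fails for harmonic functions, although Levinson's $\log\log$ theorem holds for them. The sharp condition is the integrability of $\log^+M(r)$, and beyond this threshold a generic harmonic function has a maximal cluster set along every path to a boundary point. For gradients of harmonic functions, Hornblower's theorem holds in every dimension and is sharp for every majorant. In the plane we obtain the exact growth of Abel universal functions, which answers a question of Charpentier, Manolaki and Maronikolakis.
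\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the unit ball of $\R^n$ and $\S$ its boundary. A function on $\B$ has an \emph{asymptotic value} at $\zeta\in\S$ if it has a limit, finite or infinite, along some path in $\B$ that ends at $\zeta$. The holomorphic functions on the unit disc $\D$ that have asymptotic values at a dense subset of the circle $\T$ form the MacLane class \cite{MacLane}. Hornblower \cite{H71} proved that $f$ belongs to this class if $|f(z)|\leq w(|z|)$ with $w$ increasing and
\begin{equation}\label{loglog}
\int_0^1\log^+\log^+w(r)\,dr<\infty .
\end{equation}
See also \cite{Beurling,BV,R78}.

At the opposite extreme are the Abel universal functions \cite{C20}, whose dilates $f(r\,\cdot)$ approximate every continuous function on every proper compact subset of $\T$. Charpentier, Manolaki and Maronikolakis \cite{CMM} used Hornblower's theorem to show that these functions violate \eqref{loglog}, and that so do all functions with a maximal cluster set along every path to a boundary point. They asked whether the bound is sharp for Abel universal functions. The general problem is to find how fast a function must grow in order to have no boundary limit of any kind.

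For subharmonic functions the natural condition is the much more restrictive
\begin{equation}\label{log}
\int_0^1\log^+w(r)\,dr<\infty .
\end{equation}
We refer to \cite{H72} for the disc, to \cite{R96} for higher dimensions, and to \cite{FHL,Wu} for the size of the asymptotic set under power growth. The second logarithm in \eqref{loglog} comes from the subharmonicity of $\log|f|$. For $n\geq3$ this tool is lost, even for $\log|\nabla u|$ with $u$ harmonic (see \cite{Wolff}). Nevertheless, Dyn'kin \cite{Dynkin} and Logunov \cite{Logunov} proved that Levinson's $\log\log$ theorem on normal families holds for harmonic functions in all dimensions. This allowed Logunov to replace \eqref{log} by \eqref{loglog} in a theorem of Gardiner and Khavinson \cite{GK} on universal harmonic expansions.

One might expect the same improvement for asymptotic values. Our first result shows that \eqref{log} cannot be improved at all. Here a \emph{majorant} is a continuous, non-decreasing, unbounded function $w:[0,1)\to[1,\infty)$. The Banach spaces $h_w$ and $g_w$ of harmonic maps and of harmonic gradients that are $o(w)$ are defined in Section \ref{notation}.

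\begin{theorem}\label{A}
Let $n\geq3$ and $m\geq1$. There is $A=A(n)$ such that, for every majorant with $w(r)\geq(1-r)^{-A}$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\int_0^1\log w(r)\,dr=\infty$;
\item some harmonic $u:\B\to\R^m$ with $|u(x)|\leq w(|x|)$ has no asymptotic value at any point of $\S$;
\item a residual set of maps in $h_w$ have a maximal cluster set along every boundary path that does not accumulate at all of $\S$.
\end{enumerate}
If (a) fails, every harmonic $u$ with $|u(x)|\leq w(|x|)$ has asymptotic values at a dense subset of $\S$.
\end{theorem}

For example, in the ball of $\R^3$ there is a real harmonic function with
\begin{equation}\label{example}
|u(x)|\leq\exp\frac{1}{(1-|x|)\log\frac{e}{1-|x|}}
\end{equation}
that has upper limit $+\infty$ and lower limit $-\infty$ along every path to a boundary point.

In the theory of Stein and Weiss \cite{SW}, the counterparts of holomorphic functions are the \emph{harmonic gradients}, that is, the fields $\nabla u$ with $u$ harmonic. For these the second logarithm survives.

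\begin{theorem}\label{B}
Let $n\geq2$. For every majorant $w$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\int_0^1\log^+\log w(r)\,dr=\infty$;
\item some harmonic gradient $F$ with $|F(x)|\leq w(|x|)$ has no asymptotic value at any point of $\S$;
\item the Abel universal gradients form a residual subset of $g_w$.
\end{enumerate}
If (a) fails, every harmonic gradient $F$ with $|F(x)|\leq w(|x|)$ has asymptotic values at a dense subset of $\S$.
\end{theorem}

For $n=2$ the last assertion is Hornblower's theorem, and (a)$\Rightarrow$(c) answers the question of \cite{CMM}. The main new assertions are (a)$\Rightarrow$(c) in Theorem \ref{A} and the last assertion of Theorem \ref{B} for $n\geq3$. We claim no novelty for the last assertion of Theorem \ref{A}, which belongs to the subharmonic theory cited above.

Section \ref{positive} contains the positive results. Their key is a three balls inequality on a single component of $\{|F|>\delta\}$, which replaces the subharmonicity of $\log|F|$. In Section \ref{wild} we prove Theorem \ref{A} by forcing the large values of a harmonic function into thin tubes that travel far along the boundary. When $n\geq3$ one can pass around a tube in a bounded number of steps, and this saves one exponential. Section \ref{abel} treats Abel universal gradients, and Section \ref{further} collects some consequences and questions.

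\section{Notation and main definitions}\label{notation}

We write $B(a,r)$ for an open ball. Unless stated otherwise, $C$ denotes a constant that depends only on $n$ and may change from line to line. We fix a smooth non-decreasing function $\vartheta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

A \emph{boundary path} is a continuous $\gamma:[0,1)\to\B$ with $|\gamma(s)|\to1$ as $s\to1$. It is \emph{proper} if some point of $\S$ is not a limit point of $\gamma$. The cluster set of $u:\B\to\R^m$ along $\gamma$ is the set of limit points of $u(\gamma(s))$ as $s\to1$. It is \emph{maximal} if it equals $\R^m\cup\{\infty\}$.

\begin{definition}
The class $\UU_\Gamma$ consists of the harmonic maps $\B\to\R^m$ with a maximal cluster set along every proper boundary path. A harmonic gradient $F$ is \emph{Abel universal} if, for every compact $K\subsetneq\S$ and every harmonic polynomial $p$, there are $r_k\to1$ such that $F(r_k\,\cdot)\to\nabla p$ uniformly on $K$.
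\end{definition}

Taking $p$ linear, we see that Abel universal gradients belong to $\UU_\Gamma$. No element of $\UU_\Gamma$ has an asymptotic value at a point of $\S$. For $n=2$, harmonic gradients are the conjugates of holomorphic functions, and by Mergelyan's theorem we recover the usual notion of Abel universality.

For a majorant $w$, let $h_w$ be the Banach space of harmonic $u:\B\to\R^m$ with $|u(x)|/w(|x|)\to0$ as $|x|\to1$. Its norm is $\|u\|_w=\sup|u(x)|/w(|x|)$. For $m=n$, let $g_w$ be the closed subspace of harmonic gradients. Since $w$ is monotone, $u(r\,\cdot)\to u$ in norm as $r\to1$. Hence the polynomial elements are dense in both spaces.

Let $d(M)$ be the length of the interval $\{r:w(r)\geq M\}$, so that $w(|x|)\geq M$ implies $1-|x|\leq d(M)$. By Tonelli's theorem, for every $\beta>1$,
\begin{equation}\label{sums}
\eqref{log}\iff\sum_k d(\beta^k)<\infty,\qquad
\eqref{loglog}\iff\sum_k d(\exp\beta^k)<\infty .
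\end{equation}

\section{Growth and asymptotic values}\label{positive}

The following local result implies the last assertions of Theorems \ref{A} and \ref{B}, and hence (b)$\Rightarrow$(a) in both.

\begin{theorem}\label{local}
Let $n\geq2$, let $F:\B\to\R^m$ be harmonic, and let $|F(x)|\leq w(|x|)$ on $\B\cap B(\zeta,\e)$, where $\zeta\in\S$. Assume that either
\begin{enumerate}[(i)]
\item $w$ satisfies \eqref{log}, or
\item $F$ is a harmonic gradient and $w$ satisfies \eqref{loglog}.
\end{enumerate}
If the points of $\S\cap B(\zeta,\e)$ at which $F$ has a finite asymptotic value form a null set, then $F$ has the asymptotic value $\infty$ at some point of $\S\cap B(\zeta,\e)$.
\end{theorem}

We need two lemmas. The first allows us to extend a function by zero across $\S$.

\begin{lemma}\label{zero}
Let $F$ be harmonic on $\B$, and let $B$ be a ball such that $F$ has finite asymptotic values only at a null subset of $\S\cap B$. Let $\delta>0$, and let $D$ be a component of $\{x\in\B\cap B:|F(x)|>\delta\}$ on which $|F|\leq M$. Then the function $v$, equal to $|F|-\delta$ on $D$ and to $0$ on $B\setminus D$, is continuous and subharmonic on $B$.
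\end{lemma}

\begin{proof}
Start a Brownian motion at $x\in D$ and stop it when it leaves $D$. The values of $F$ along it form a bounded martingale, which converges almost surely. So if the motion leaves $D$ through $\S\cap B$, then almost surely it does so at a point with a finite asymptotic value. This event has probability zero, since harmonic measure for $\B$ is absolutely continuous.

At every other point of $\partial D\cap B$ we have $|F|=\delta$. Therefore $v(x)$ is at most $M$ times the probability of reaching $\partial B$ before $\S$. This tends to $0$ as $x$ approaches a point of $\S\cap B$, so $v$ is continuous. Since $v\geq0$ and $v$ is subharmonic where it is positive, it is subharmonic.
\end{proof}

In the next lemma, $F$ is not assumed to be bounded, or even defined, outside $D$. The proof cuts $F$ off near a level set, in the spirit of Rad\'o's theorem and of the $\bar\partial$-proof of Hornblower's theorem by Brennan and Volberg \cite{BV}. It also uses the algebraic inequality of Stein and Weiss \cite{SW}.

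\begin{lemma}\label{three}
There is $\alpha=\alpha(n)\in(0,1)$ with the following property. Let $D$ be an open set with $x_0\in D\subset B=B(x_0,\varrho)$, and let $F$ be a harmonic gradient on $D$ with $0<\delta<|F|\leq M$. Assume that the function $v$, equal to $|F|-\delta$ on $D$ and to $0$ on $B\setminus D$, is continuous on $B$. Assume also that $D$ misses a ball $B_0\subset B(x_0,\varrho/2)$ of radius $\varrho/8$. Then
\[
|F(x_0)|\leq C\delta^\alpha M^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
We may assume that $B=\B$ and $M=1$. Put $B'=B(0,3/4)$. The function $v$ is subharmonic and $0\leq v\leq1$, so its Riesz measure has mass at most $C$ on $B'$. The matrix $\nabla F$ is symmetric with trace zero, so $|\nabla|F||^2\leq\frac{n-1}{n}|\nabla F|^2$. Hence, on $D$,
\[
\Delta v=\frac{|\nabla F|^2-|\nabla|F||^2}{|F|}\geq\frac{|\nabla F|^2}{n|F|}.
\]
With $E=\{x\in D\cap B':|F(x)|\leq3\delta\}$, it follows that
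\begin{equation}\label{energy}
\int_E|\nabla F|^2\leq C\delta .
\end{equation}

Let $G=\vartheta(|F|/\delta-2)F$ on $D$ and $G=0$ on $B\setminus D$. This field is smooth, because it vanishes on the open set $\{v<\delta\}$. Since $F$ has zero divergence and curl, the functions $\dv G$ and $\partial_jG_i-\partial_iG_j$ are bounded on $B'$ by $C|\nabla F|1_E$. The identity
\[
\Delta G_i=\partial_i(\dv G)+\sum_j\partial_j(\partial_jG_i-\partial_iG_j)
\]
and \eqref{energy} give $\|\Delta G\|_{H^{-1}(B')}\leq C\sqrt\delta$. Solving a Dirichlet problem, we find $H$ harmonic on $B'$ with $\|G-H\|_{L^2(B')}\leq C\sqrt\delta$.

Now $\|H\|_{L^2(B')}\leq C$, and $\|H\|_{L^2(B_0)}\leq C\sqrt\delta$ because $G=0$ on $B_0$. The classical three balls inequality for harmonic functions, applied along a chain of balls, gives $\|H\|_{L^2(B(0,1/2))}\leq C\delta^\alpha$ for some $\alpha\in(0,1/2]$. The same bound then holds for $G$. Since $v\leq|G|+2\delta$, the mean value inequality gives $v(0)\leq C\delta^\alpha$.
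\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We follow the iteration scheme of Domar \cite{Domar}. In case (i), put
\[
M_k=2^k,\qquad\delta_k=M_k/2,\qquad\varrho_k=C_1d(\delta_k).
\]
Here $C_1=C_1(n)$ is so large that a shell $\{1-d\leq|x|<1\}$ fills at most a quarter of any ball of radius $C_1d$. In case (ii), put $\beta=1+\alpha/4$ and
\[
M_k=\exp\beta^k,\qquad\delta_k=M_k^{1/2},\qquad\varrho_k=8d(M_k).
\]
By \eqref{sums}, we can choose a large $k_0$ with $\sum_{k\geq k_0}\varrho_k<\e/2$. By the local Fatou theorem, $F$ is unbounded near $\zeta$. So there is $x_{k_0}\in\B\cap B(\zeta,\e/2)$ with $|F(x_{k_0})|\geq M_{k_0}$.

Suppose that $x_k$ has been chosen with $|F(x_k)|\geq M_k$ and $B(x_k,\varrho_k)\subset B(\zeta,\e)$. Let $D_k$ be the component of $\{|F|>\delta_k\}\cap B(x_k,\varrho_k)$ that contains $x_k$. We claim that $|F(x_{k+1})|\geq M_{k+1}$ for some $x_{k+1}\in D_k$. If not, Lemma \ref{zero} applies to $D_k$ and provides a function $v$.

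In case (i), $D_k$ lies in a shell of width $d(\delta_k)$. The mean value inequality gives $\delta_k\leq v(x_k)\leq\frac14(M_{k+1}-\delta_k)=\frac34\delta_k$, which is false.

In case (ii), $1-|x_k|\leq\varrho_k/8$, so $B(x_k,\varrho_k/2)\setminus\B$ contains a ball of radius $\varrho_k/8$. Lemma \ref{three} gives
\[
M_k\leq CM_k^{\alpha/2+(1-\alpha)\beta}\leq CM_k^{1-\alpha/4},
\]
which is false if $k_0$ is large. This proves the claim.

Join $x_k$ to $x_{k+1}$ inside $D_k$ for each $k$. The resulting path converges to a point of $B(\zeta,\e)$, and $|F|\to\infty$ along it. Its endpoint therefore lies on $\S$.
\end{proof}

\section{Harmonic functions without asymptotic values}\label{wild}

In this section $n\geq3$. We write $x=(t,x')$, where $t\in\R$ and $x'=(z,y)\in\R^{n-2}\times\R$. Let $\ee=(0,1)\in\R^{n-1}$ and $e_n=(0,\ee)$. Let $\H=\{y>0\}$, let $P(x)=y/|x|^n$ be its Poisson kernel up to a constant, and let $N$ be the Newtonian kernel, with $-\Delta N=\delta_0$. We call a function \emph{admissible} if it is harmonic outside a finite subset of $\{y<0\}$ and tends to $0$ at infinity.

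The next proposition is the heart of the construction. It changes $P$ essentially only near a segment, and it confines the positive values to a tube that runs along the whole segment.

\begin{prop}\label{tube}
There is $A_0=A_0(n)\geq n$ with the following property. Let $\Lambda:(0,\infty)\to[0,\infty)$ be non-increasing with $\int_0^1\Lambda=\infty$. Let $\ell\geq1$ and $0<\tau\leq1/20$, and put
\[
I=\{(t,0):0\leq t\leq\ell\},\qquad Z=\{x:\dist(x,I)\leq20\tau\}.
\]
Then there are an admissible function $W$ and a number $y_*\in(0,\tau]$ such that
\begin{enumerate}[(a)]
\item $|W-P|\leq C\tau|x|^{-n}$ on $\H\setminus Z$;
\item $|W|\leq Cy^{-A_0}e^{\Lambda(y)}$ on $\H\cap Z$;
\item every path in $\H\cap\{t<\ell\}$ from $\{y>5\tau\}$ to $\{y\leq y_*\}$ meets $\{W<0\}$.
\end{enumerate}
\end{prop}

We shall use a quantitative form of Runge's pole pushing. For a chain of bounded length, the cost is only a power of the accuracy.

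\begin{lemma}\label{push}
Let $a_0,\dots,a_p\in\R^n$ satisfy $|a_{i+1}-a_i|\leq\varrho/4$, and let $U=\bigcup_iB(a_i,\varrho)$. Let $h$ be harmonic on $\{|x-a_0|>\varrho/4\}$, with $|h|\leq M$ there and $h(\infty)=0$. For every $s\geq1$ there is $h^*$, harmonic on $\R^n\setminus\{a_p\}$ with $h^*(\infty)=0$, such that
\begin{align*}
|h(x)-h^*(x)|&\leq Me^{-s}\big(\varrho/|x-a_0|\big)^n&&(x\notin U),\\
|h^*(x)|&\leq Me^{C(n,p)s}&&(|x-a_p|\geq\varrho/4).
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $M=\varrho=1$. Let $f$ be harmonic near $\{|x-a|\geq1/2\}$, bounded there by $M'\geq1$, with $f(\infty)=0$. Then $f=\sum_kY_k\cdot(2|x-a|)^{2-n-k}$, where the spherical harmonics $Y_k$ satisfy $|Y_k|\leq C(k+1)^nM'$. For $l\geq2$, the sum $f^*$ of the terms with $k<l$ satisfies
\[
|f-f^*|\leq CM'(2/3)^l|x-a|^{-n}\quad(|x-a|\geq1),\qquad
|f^*|\leq CM'3^l\quad(|x-a|\geq1/4).
\]
Apply this successively with $a=a_0,\dots,a_p$, starting from $f=h$ and taking each $f^*$ as the next $f$. This is possible because $|x-a_{i+1}|\geq1/2$ implies $|x-a_i|\geq1/4$.

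Outside $U$ we have $|x-a_0|\leq(1+p)|x-a_i|$. So at each step some $l\leq C(n,p)(s+\log M')$ makes the error at most $e^{-s}(p+1)^{-1}|x-a_0|^{-n}$ there. The new bound $M''$ satisfies $\log M''\leq C(n,p)(s+\log M')$. After $p+1$ steps we obtain $h^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tube}]
We work at unit scale, with $t_*=\ell/\tau\geq20$, and rescale at the end. Put $\omega(x)=(9+|x|)^{-n}$.

\smallskip
\emph{Step 1: a function that is negative on most of a slab.}
Let $b=(-5,7\ee)$, and consider the polygonal line with successive vertices
\[
b,\qquad(-5,2\ee),\qquad(3,2\ee),\qquad(3,-\ee).
\]
Let $U_0$ be its open $\frac12$-neighbourhood. Lemma \ref{push}, applied to $P(x-b)$ along this line, gives an admissible function $Q$ such that
\begin{equation}\label{Q}
|Q(x)-P(x-b)|\leq|x-b|^{-n}\quad(x\notin U_0),\qquad|Q|\leq C_0\ \text{ on }\overline\H,
\end{equation}
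where $C_0=C_0(n)$. Since $P(x-b)=(y-7)|x-b|^{-n}$ and $|b|<9$, we have
\begin{equation}\label{Qneg}
Q\leq-\omega\quad\text{on }\{0\leq y\leq5\}\setminus U_0 .
\end{equation}

\smallskip
\emph{Step 2: a function that is negative on the wall of a descending tube.}
For $\xi\in\R^{n-1}$, let $J(\xi)$ be the mean of $\cos\langle\xi,\cdot\rangle$ over the unit sphere of $\R^{n-1}$. Then $J$ is radial, $\Delta J=-J$, $|J|\leq1$ and $|\nabla J|\leq1$. By the asymptotics of Bessel functions, there are arbitrarily large $R$ such that $J\leq-3R^{-n}$ on $\{|\xi|=R\}$. Take such an $R\geq10$, to be fixed in Step 3. Put $\kappa=R^{-n-1}/6$ and $q=1+\kappa$, and choose $L\geq10$ with $e^{-R\kappa L/2}\leq R^{-n}/10$.

Let $L_0,L_1,\ldots\geq L$ be numbers to be chosen in Step 6, and put
\[
\lambda_j=q^j,\qquad t_0=0,\qquad t_{j+1}=t_j+L_j/\lambda_j,\qquad G_j=R(L_0+\dots+L_j).
\]
The choice will ensure that $t_j\to\infty$. Let $E_0=(-\infty,t_1]$, and $E_j=[t_j,t_{j+1}]$ for $j\geq1$. Let $g_0(t)=R(t-1)$. For $j\geq1$, let $g_j$ be the affine function of slope $R\lambda_j$ that agrees with $g_{j-1}$ at $t_j$. Then $g:=\max_ig_i$ equals $g_j$ on $E_j$, and $g\leq G_j$ there. Since $g_{k+1}(t)-g_k(t)=R\kappa\lambda_k(t-t_{k+1})$, summation gives
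\begin{equation}\label{dominant}
e^{g_i(t)}\leq(R^{-n}/10)^{|i-j|-1}e^{g(t)}\qquad(t\in E_j,\ |i-j|\geq2).
\end{equation}
For $t\in E_j$ put
\[
\lambda(t)=\lambda_j\Big(1+\kappa\,\vartheta\Big(\frac{t-t_j}{t_{j+1}-t_j}\Big)\Big),\qquad
\sigma(x)=|\lambda(t)x'-2\ee| .
\]
The function $\lambda$ is smooth and non-decreasing, and $\lambda_j\leq\lambda\leq\lambda_{j+1}$ on $E_j$. Moreover $|\lambda'|\leq C\lambda^2$ and $|\lambda''|\leq C\lambda^3$. Our tube is $\{\sigma<1\}$. It has radius $1/\lambda(t)$, and its centre is at height $2/\lambda(t)$.

Define
\[
T(x)=\sum_{i\geq0}e^{g_i(t)}J\big(R(\lambda_ix'-2\ee)\big).
\]
Each term is harmonic. By \eqref{dominant}, $T$ is harmonic on $\R^n$, with $|T|\leq4e^g$ and $|\nabla T|\leq CR\lambda e^g$.

Let $\sigma(x)=1$ and $t\in E_j$. For $|i-j|\leq1$ we have $|\lambda_i/\lambda(t)-1|\leq2\kappa$, and hence $\big||\lambda_ix'-2\ee|-1\big|\leq6\kappa$. So the factor $J$ in these terms is at most $-2R^{-n}$. By \eqref{dominant}, the other terms contribute at most $R^{-n}e^g$. Thus
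\begin{equation}\label{Tneg}
T\leq-R^{-n}e^{g(t)}\quad\text{on }\{\sigma=1\}.
\end{equation}

\smallskip
\emph{Step 3: cutting off.}
Put $\lambda_*=\lambda(t_*)$ and
\[
\chi(x)=\vartheta(t+1)\,\vartheta\big(2-\lambda_*(t-t_*)\big)\,\vartheta\big(6-4\sigma(x)\big),\qquad f=-\Delta(\chi T).
\]
Then $\chi$ is smooth with compact support, $|\nabla\chi|\leq C\lambda$ and $|\Delta\chi|\leq C\lambda^2$. Hence $\chi T=N*f$ and $|f|\leq CR\lambda^2e^g$, with $C$ independent of $R$.

The function $f_0=f1_{\{t\leq0\}}$ is supported in $\{-1\leq t\leq0,\ |x'|\leq4\}$ and is bounded by $CRe^{-R}$. Let $h_0=N*f_0$, and let
\[
h_0^*(x)=\int f_0(\eta)\big[N(x+e_n)-(\eta+e_n)\cdot\nabla N(x+e_n)\big]\,d\eta .
\]
Then $h_0^*$ is admissible, and Taylor's formula gives $|h_0-h_0^*|\leq CRe^{-R}\omega$ on $\overline\H$. We now fix $R=R(n)$ so large that
\begin{equation}\label{R}
|h_0-h_0^*|\leq\omega/4\ \text{ on }\overline\H,\qquad R^{-n}e^R>C_0+1 .
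\end{equation}
From now on, constants may depend on $R$, $\kappa$ and $L$, and so only on $n$. They never depend on $(L_j)$ or $t_*$.

\smallskip
\emph{Step 4: moving the other sources around the tube.}
Let $\Omega$ be the following union of a half-space, a chimney and the tube:
\[
\Omega=\{y>5\}\cup\{|t+5|<1,\ |z|<1,\ y>1\}\cup\{-6<t<t_*,\ \sigma<1\}.
\]
The function $f-f_0$ is supported in the set $\Sigma$ of points with $0\leq t\leq t_*+2$ and $\sigma\leq3/2$ for which
\[
\text{either}\quad\sigma\geq5/4\quad\text{or}\quad t\geq t_*+1/\lambda_* .
\]
Put $\varrho_j=1/(50\lambda_j)$. Cover $\Sigma\cap\{t\in E_j\}$ by at most $CL_j$ balls $B(a_\nu,\varrho_j/4)$ with centres in that set. Split $f-f_0$ accordingly into finitely many pieces $f_\nu$, $\nu\geq1$, with disjoint carriers. We call $j$ the generation of $\nu$. The potential $h_\nu=N*f_\nu$ satisfies $|h_\nu|\leq Ce^{G_j}$ everywhere.

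We join $a_\nu=(t,x')$ to the lower half-space by a path on which $t$ is constant. We describe it in the variable $\xi=\lambda(t)x'\in\R^{n-1}$.
\begin{itemize}
\item If $\sigma(a_\nu)\geq5/4$, move on the sphere $\{|\xi-2\ee|=\sigma(a_\nu)\}$ along a shortest arc to its lowest point, and then vertically down to $-\ee$. \emph{This is possible because $n-1\geq2$.}
\item Otherwise, move vertically down until the last coordinate of $\xi$ is $-1$.
\end{itemize}
The path has length at most $7/\lambda_j$, so it gives a chain as in Lemma \ref{push} with $\varrho=\varrho_j$ and $p=1400$. Let $U_\nu$ be the union of the balls of this chain.

If $(\tilde t,\tilde x')$ lies in the ball centred at the point of the path with parameter $\xi$, then
\[
\tilde t>-1,\qquad|\tilde x'|<4/\lambda_j,\qquad|\lambda(\tilde t)\tilde x'-\xi|\leq12\kappa q+q/50<1/4 .
\]
Thus $\sigma>1$ on $U_\nu$ in the first case. In the second case $\tilde t>t_*$ on $U_\nu$, because $\varrho_j<1/\lambda_*$. In both cases
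\begin{equation}\label{miss}
U_\nu\cap\overline\Omega=\emptyset,\qquad U_\nu\subset\{y<4/\lambda_j\}.
\end{equation}

Apply Lemma \ref{push} to $h_\nu$ with $s=C_1G_j$. We obtain an admissible function $h_\nu^*$. Since $|a_\nu|\leq G_j+4$, we have, outside $U_\nu$,
\[
|h_\nu-h_\nu^*|\leq Ce^{(1-C_1)G_j}(14+G_j)^n\,\omega .
\]
Generation $j$ has at most $CG_j$ members, and $G_j\geq j+1$. So we can fix $C_1=C_1(n)$ such that
\begin{equation}\label{small}
\sum_{\nu\geq1,\ x\notin U_\nu}|h_\nu(x)-h_\nu^*(x)|\leq\omega(x)/4 .
\end{equation}
The end of the chain is at height $-1/\lambda(t)$, so the second estimate of Lemma \ref{push} gives
\begin{equation}\label{large}
|h_\nu-h_\nu^*|\leq e^{CG_j}\quad\text{on }\overline\H .
\end{equation}

Now define the admissible function
\[
W_1=Q+\sum_{\nu\geq0}h_\nu^*=Q+\chi T+\sum_{\nu\geq0}(h_\nu^*-h_\nu).
\]

\smallskip
\emph{Step 5: estimates for $W_1$.}
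By \eqref{R} and \eqref{small},
\begin{equation}\label{close}
|W_1-Q-\chi T|\leq\omega/2\quad\text{on }\overline\H\setminus\bigcup_{\nu\geq1}U_\nu .
\end{equation}
We claim that
\begin{equation}\label{wall}
W_1<0\quad\text{on }\partial\Omega\cap\{t<t_*\}.
\end{equation}
Let $x$ belong to this set. Then $0<y\leq5$, and \eqref{close} holds at $x$ by \eqref{miss}. If $\chi(x)\neq0$, then $\sigma(x)=1$. So $\chi T(x)\leq0$ in all cases, by \eqref{Tneg}. If $x\notin U_0$, then \eqref{Qneg} gives $W_1(x)\leq-\omega(x)/2$.

Suppose that $x\in U_0$. The $\frac12$-neighbourhoods of the first two sides of the polygonal line lie in $\Omega$, so $x$ is near the third side. Hence $2<t<4$, $\sigma(x)=1$ and $\chi(x)=1$. Then $g(t)\geq R$, and $W_1(x)\leq C_0-R^{-n}e^R+1<0$ by \eqref{R}. This proves \eqref{wall}.

The set $\tau^{-1}Z$ contains $U_0$, all the $U_\nu$ and the support of $\chi$. Outside it $|x|>20$, so \eqref{Q} and \eqref{close} give
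\begin{equation}\label{far}
|W_1-P|\leq C|x|^{-n}\quad\text{on }\H\setminus\tau^{-1}Z .
\end{equation}

For $0<y\leq4$, let $j(y)$ be the largest $j$ with $y\leq4/\lambda_j$. At a point of height $y$, only the generations $j\leq j(y)$ can be missing from \eqref{small}. If $\chi\neq0$ there, then $g(t)\leq G_{j(y)}$. So \eqref{large} gives a constant $C_2=C_2(n)$ such that
\begin{equation}\label{near}
|W_1|\leq C\exp\big(C_2G_{j(y)}\big)\quad(0<y\leq4),\qquad|W_1|\leq C\quad(y>4).
\end{equation}

\smallskip
\emph{Step 6: choice of the lengths.}
Put $\Lambda_j=\Lambda(4\tau/\lambda_j)$ for $j\geq0$, put $\Lambda_{-1}=0$, and take
\[
L_j=L+\frac{\Lambda_j-\Lambda_{j-1}}{C_2R}.
\]
Since $\Lambda$ is monotone and $\int_0^1\Lambda=\infty$, we have
\[
\sum_j(\Lambda_j-\Lambda_{j-1})q^{-j}=(1-1/q)\sum_j\Lambda_jq^{-j}=\infty .
\]
Thus $t_j\to\infty$, as required. Moreover $C_2G_j=C_2RL(j+1)+\Lambda_j$.

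Set $W(x)=\tau^{1-n}W_1(x/\tau)$ and $y_*=\tau/\lambda_*$. Property (a) follows from \eqref{far}, since $P$ is homogeneous of degree $1-n$. Property (c) follows from \eqref{wall}, since $\{y>5\}\subset\Omega\subset\{y>1/\lambda_*\}$.

For (b), put $A_0=\max\{n,C_2RL/\log q\}$. If $y\leq4\tau$ and $j=j(y/\tau)$, then $q^j\leq4\tau/y$ and $\Lambda_j\leq\Lambda(y)$. So \eqref{near} gives
\[
|W|\leq C\tau^{1-n}(\tau/y)^{A_0}e^{\Lambda(y)}\leq Cy^{-A_0}e^{\Lambda(y)}.
\]
If $4\tau<y\leq20\tau$, then $|W|\leq C\tau^{1-n}\leq Cy^{-A_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $A=2A_0+2$. The implication (c)$\Rightarrow$(b) follows on multiplying by a small constant. In view of Theorem \ref{local}, it remains to prove (a)$\Rightarrow$(c). We denote points of $\B$ by $X$.

For $\zeta_0\in\S$, $0<\e\leq1/2$ and $a\in\R^m$, let $\mathcal G(\zeta_0,\e,a)$ be the set of $u\in h_w$ for which there are $r\in(1-\e,1)$ and $\e'<\e$ with the following property:
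\begin{quote}
every path in $\{1-\e\leq|X|\leq r\}\setminus B(\zeta_0,\e)$ that joins the two boundary spheres contains a point where $|u-a|\leq\e'$.
\end{quote}
This set is open. Let $\zeta_0$ and $a$ run through countable dense sets, and let $\e=1/2,1/3,\dots$. The intersection of the corresponding sets is contained in $\UU_\Gamma$. By Baire's theorem, it suffices to show that each $\mathcal G(\zeta_0,\e,a)$ is dense. After a rotation we may assume that $\zeta_0=-e_n$.

The inversion $\Psi(X)=-e_n+2(X+e_n)/|X+e_n|^2$ maps $\B$ onto $\H$. The height $y$ of $\Psi(X)$ satisfies
\begin{equation}\label{height}
y=\frac{1-|X|^2}{|X+e_n|^2}\geq\frac{1-|X|}{4}.
\end{equation}
Let $\PP_\zeta(X)=(1-|X|^2)/|X-\zeta|^n$. Since $w(r)\geq(1-r)^{-n}$, the map $\zeta\mapsto\PP_\zeta$ is continuous for $\|\cdot\|_w$. By Poisson's formula and the density of polynomials, the finite sums
\[
u_0=a+\sum_ic_i\PP_{\zeta_i}\qquad(c_i\in\R^m,\ \zeta_i\in\S\setminus\{\zeta_0\})
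\]
are dense in $h_w$. After a small perturbation, we may also assume that the points $\xi_i=\Psi(\zeta_i)$ have distinct $z$-coordinates. Fix such a $u_0$.

Apply Proposition \ref{tube} with a small $\tau$ and with
\[
\ell=1+2/\e+\max_i|\xi_i|,\qquad\Lambda(y)=\tfrac12\log w\big(\max\{1-4y,0\}\big).
\]
Put $W_i=W(\cdot-\xi_i)$ and
\[
k_i(X)=\frac{2^n}{|\zeta_i+e_n|^n}\,|X+e_n|^{2-n}\,W_i(\Psi(X)),\qquad u=a+\sum_ic_ik_i .
\]
The Kelvin transforms $k_i$ are harmonic near $\overline\B$. Below, $C'$ denotes constants independent of $\tau$.

\smallskip
\emph{The map $u$ is close to $u_0$.} We have $|\Psi(X)-\xi_i|=2|X-\zeta_i|/(|X+e_n||\zeta_i+e_n|)$. Hence, if $W$ is replaced by $P$, then $k_i$ becomes $\PP_{\zeta_i}$. For $\Psi(X)\notin\xi_i+Z$, Proposition \ref{tube}(a) therefore gives
\[
|k_i-\PP_{\zeta_i}|\leq C\tau|X-\zeta_i|^{-n}\leq C\tau\,w(|X|).
\]
For $\Psi(X)\in\xi_i+Z$, \eqref{height} gives $1-|X|\leq80\tau$ and $e^{\Lambda(y)}\leq w(|X|)^{1/2}$. By Proposition \ref{tube}(b) and the choice of $A$,
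\[
|k_i|+\PP_{\zeta_i}\leq C'(1-|X|)^{-A_0}w(|X|)^{1/2}\leq C'\tau\,w(|X|).
\]
Thus $\|u-u_0\|_w\leq C'\tau$.

\smallskip
\emph{The map $u$ belongs to $\mathcal G(\zeta_0,\e,a)$ for small $\tau$.} Outside $B(\zeta_0,\e)$ we have $|k_i|\leq C'|W_i\circ\Psi|$. Choose $\delta>0$ with $\e':=C'\delta\sum_i|c_i|<\e$. It suffices to find, on each path under consideration, a point where $|W_i\circ\Psi|\leq\delta$ for all $i$.

The segments $\xi_i+I$ are disjoint. Choose $\eta>0$ such that their closed $\eta$-neighbourhoods $V_i$ are disjoint, and let $y_1=\min\{\e/5,\eta,\delta\eta^n/2\}$. If $\tau$ is small, then $20\tau<y_1$, and Proposition \ref{tube}(a) gives
\begin{equation}\label{sep}
|W_i|\leq\delta\ \text{ on }\{0<y\leq y_1\}\setminus V_i,\qquad W_i\geq-\delta\ \text{ on }\{y=y_1\}.
\end{equation}
Choose $r\in(1-\e,1)$ with $1-r^2\leq\e^2y_*$, and take a path as in the definition of $\mathcal G(\zeta_0,\e,a)$. Its image under $\Psi$ lies in $\{|t|\leq2/\e\}$. By \eqref{height}, this image contains a path $\gamma$ in $\{y\leq y_1\}$ that runs from $\{y=y_1\}$ to $\{y\leq y_*\}$.

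If $\gamma$ has a point outside $\bigcup_iV_i$, we are done by \eqref{sep}. Otherwise $\gamma$ lies in a single $V_i$, and $|W_j|\leq\delta$ on $\gamma$ for all $j\neq i$. The function $W_i$ is at least $-\delta$ at the start of $\gamma$. By Proposition \ref{tube}(c), it is negative somewhere on $\gamma$. By continuity, $|W_i|\leq\delta$ at some point of $\gamma$.
\end{proof}

\section{Abel universal gradients}\label{abel}

It remains to prove (a)$\Rightarrow$(c) in Theorem \ref{B}. We use the duality method for simultaneous approximation (see \cite{Khrushchev}), together with the following classical result.

\begin{theorem}[Levinson \cite{Levinson}; see also {\cite[Chapter VII]{Koosis}}]\label{Lev}
Let $\psi\geq0$ be non-decreasing with $\sum_{k\geq1}\psi(k)/k^2=\infty$. If $f\in L^1(\T)$ vanishes on an arc and $\hat f(k)=O(e^{-\psi(k)})$ as $k\to+\infty$, then $f=0$.
\end{theorem}

\begin{lemma}\label{sim}
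Let $n\geq2$, and let $w$ be a majorant that violates \eqref{loglog}. Let $K\subsetneq\S$ be compact, let $p_0$ be a harmonic polynomial, and let $\e>0$. Then there is a harmonic polynomial $p$ with $\|\nabla p\|_w<\e$ and $|\nabla p-\nabla p_0|<\e$ on $K$.
\end{lemma}

\begin{proof}
We must show that $(0,\nabla p_0|_K)$ lies in the closure of the set of pairs $(\nabla p,\nabla p|_K)$ in $g_w\times C(K,\R^n)$. Let $\mu$ be an $\R^n$-valued measure on $K$ such that the functional $\mathcal L(p)=\int_K\nabla p\cdot d\mu$ satisfies $|\mathcal L(p)|\leq C_\mu\|\nabla p\|_w$ for all harmonic polynomials $p$. By the Hahn--Banach theorem, it suffices to prove that $\mathcal L$ vanishes on these polynomials.

Fix $\zeta\in\S\setminus K$. Let $Z_k(\cdot,\zeta)$ be the zonal harmonic polynomial of degree $k$ with pole $\zeta$ \cite[Chapter 5]{ABR}. Then $|\nabla_xZ_k(x,\zeta)|\leq Ck^n|x|^{k-1}$ for $k\geq1$, and
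\begin{equation}\label{gen}
\sum_{k\geq0}Z_k(x,\zeta)s^k=\frac{1-s^2|x|^2}{(1-2s\langle x,\zeta\rangle+s^2|x|^2)^{n/2}}\qquad(|s||x|<1).
\end{equation}
Hence the numbers $b_k=\mathcal L(Z_k(\cdot,\zeta))$ satisfy
\[
b_k=O\big(k^ne^{-\psi(k)}\big),\qquad\text{where}\quad e^{-\psi(k)}=\sup_{0<r<1}\frac{r^{k-1}}{w(r)} .
\]
The function $\psi$ is non-negative and non-decreasing. Treating $r\leq1-d$ and $r>1-d$ separately gives $\psi(k)\geq\min\{(k-1)d,\log w(1-d)\}$ for $0<d\leq1$. In particular $\psi(2^j+1)\geq2^jd(\exp2^j)$. By \eqref{sums}, $\sum\psi(k)/k^2=\infty$.

Let $\phi(s)=\sum_{k\geq1}b_ks^k$. It is obtained by applying $\mathcal L$ to the right-hand side of \eqref{gen}. For $x\in K$, the quadratic in \eqref{gen} equals $(1-se^{i\theta})(1-se^{-i\theta})$, where $\theta\geq\theta_0>0$ is the angle between $x$ and $\zeta$. Its square root is single-valued off the arc $E=\{e^{it}:\theta_0\leq|t|\leq\pi\}$. So $\phi$ extends holomorphically to $\C\setminus E$. It is bounded at infinity, and it is $O\big(\big||s|-1\big|^{-n-2}\big)$ near $\T$.

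The jump of $\phi$ across $\T$ is therefore a distribution supported in $E$, whose $k$-th Fourier coefficient is $b_k$ for $k\geq1$. Its convolution with any smooth function of small support satisfies the hypotheses of Theorem \ref{Lev}. Hence $b_k=0$ for all $k\geq1$.

Thus the spherical harmonic $\zeta\mapsto\mathcal L(Z_k(\cdot,\zeta))$ vanishes on the open set $\S\setminus K$, and so on all of $\S$. The zonal harmonics span the harmonic polynomials, and $\mathcal L(1)=0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
As before, only (a)$\Rightarrow$(c) remains. Fix any sequence $r_k\to1$ in $[0,1)$. For a compact $K\subsetneq\S$, a harmonic polynomial $p_0$ and $j\geq1$, consider the open set of those $F\in g_w$ for which
\[
\sup_K|F(r_k\,\cdot)-\nabla p_0|<1/j\quad\text{for some }k\geq j .
\]
Given a harmonic polynomial $p_1$, apply Lemma \ref{sim} to $p_0-p_1$ with $\e<1/j$. The field $\nabla(p_1+p)$ lies in this set, by uniform continuity, and it is within $\e$ of $\nabla p_1$. So the set is dense.

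Now let $K$ run through the complements of a countable base of open caps, let $p_0$ run through a countable set that is dense in each degree, and let $j\geq1$. Baire's theorem gives (c).
\end{proof}

Taking $n=2$ in this proof and in Theorem \ref{local}, we answer the first two questions at the end of Section 3 of \cite{CMM}. Part (b) is a local form of Hornblower's theorem. For the growth of universal Taylor series, see \cite{Melas,GK}.

\begin{cor}
Let $w$ be a majorant.
\begin{enumerate}[(a)]
\item There is an Abel universal function $f$ on $\D$ with $|f(z)|\leq w(|z|)$ if and only if $w$ violates \eqref{loglog}. The approximating radii can be taken from any prescribed sequence tending to $1$.
\item If $w$ satisfies \eqref{loglog}, then no Abel universal function satisfies $|f(z)|\leq w(|z|)$ in a neighbourhood of a point of $\T$.
\end{enumerate}
\end{cor}

\section{Further developments}\label{further}

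The table shows at which points of $\S$ the functions dominated by $w$ have asymptotic values. ``Dense set'' refers to every such function, and ``none'' to a generic element of $h_w$ or $g_w$. In the first row we assume that $w(r)\geq(1-r)^{-A}$.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & \eqref{log} holds & only \eqref{loglog} holds & \eqref{loglog} fails\\
\hline
Harmonic functions, $n\geq3$ & dense set & none & none\\
\hline
Harmonic gradients, $n\geq2$ & dense set & dense set & none\\
\hline
\end{tabular}
\end{center}
\medskip

The middle column separates a harmonic function from its own gradient. If $u$ satisfies \eqref{example}, then Cauchy's estimates give $\nabla u$ a majorant that satisfies \eqref{loglog}. We deduce the following.

\begin{cor}
For $n\geq3$ there is a real harmonic function on $\B$ that has no asymptotic value at any point of $\S$, although its gradient has asymptotic values at a dense subset of $\S$.
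\end{cor}

We end with two questions that our methods leave open.

\begin{questions}
(i) Can the hypothesis $w(r)\geq(1-r)^{-A}$ be removed from Theorem \ref{A}? Replacing $w$ by $\max\{w,(1-r)^{-A}\}$ does not affect \eqref{log}, so this concerns only very irregular majorants. In our construction the hypothesis pays for narrowing the tube as it descends.

(ii) Does Theorem \ref{local}(ii) hold for gradients of solutions of $\dv(a\nabla u)=0$, where $a$ is a uniformly elliptic matrix with Lipschitz entries?
\end{questions}

\end{document}
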